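# Which $h$-Deformations Are Contractions of $q$-Deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every nonzero nilpotent element $e$ of a complex simple Lie algebra defines a Jordanian $h$-deformation. We show that this deformation is a contraction of a $q$-deformation exactly when $e$ is conjugate to a sum of root vectors of orthogonal simple roots of equal length. In types $A,D,E$ this says that the orbit of $e$ is spherical, and for ${\rm sl}(n)$ that $e^2=0$. We construct the singular similarity transformation explicitly, and we determine all boundary solutions of rank two of the classical Yang–Baxter equation.

---

Singular limits have been used to relate groups since Inönü and Wigner [1]. Aghamohammadi, Khorrami and Shariati [2] found that a change of basis with a pole at $q=1$ turns ${\rm GL}_q(2)$ into ${\rm GL}_h(2)$, and ${\rm U}_q({\rm sl}(2))$ into ${\rm U}_h({\rm sl}(2))$. The twist behind the $h$-deformation [3] can be carried into any simple Lie algebra along any nilpotent element. In this letter we decide which of the resulting quantum groups are contractions, allowing all Belavin–Drinfeld $q$-deformations [4] as starting points.

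Earlier work has mostly produced examples. The contraction was extended to higher rank, along a root vector, in [5–7]. Gerstenhaber and Giaquinto [8] named the classical limits *boundary solutions* and asked for their classification. They obtained parabolic examples from the Cremmer–Gervais solution; this line was continued in [9,10]. They also showed, by counting dimensions, that non-boundary solutions exist for classical algebras of large rank. In [11] they could not decide two Jordanian solutions for ${\rm sl}(3)$. Our criterion covers every Jordanian solution of every simple Lie algebra.

Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$ and Cartan subalgebra $\mathfrak h$. Let $(\,,)$ be a nonzero invariant form and $\Omega$ its Casimir tensor. We write $a\wedge b=a\otimes b-b\otimes a$. A *Jordanian pair* consists of $d,e\in\mathfrak g$ with $[d,e]=e\neq0$. Its $h$-deformation is given by

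$$
F_h=\exp\big(d\otimes\log(1+he)\big),\qquad R_h=(F_h)_{21}F_h^{-1}=1-h\,d\wedge e+O(h^2).\tag{1}
$$

The pair is *standard* if $2d$ is the neutral element of an ${\rm sl}(2)$-triple containing $e$. Each nonzero nilpotent $e$ belongs to a standard pair, unique up to conjugation.

A solution $r\in\mathfrak g\otimes\mathfrak g$ of the classical Yang–Baxter equation (CYBE) is of *$q$-type* if $r+r_{21}=2t\Omega$ with $t\ne0$. A *boundary solution* is a skew tensor in the closure of the $q$-type solutions. The Zariski and ordinary closures agree here, and boundary solutions form a closed $G$-stable cone.

We call $R_h$ a *contraction* if there is a solution $R(s,h)\in{\rm U}(\mathfrak g)^{\otimes2}[[s,h]]$ of the quantum Yang–Baxter equation such that

$$
R(0,h)=R_h,\qquad R(s,h)=1+h\,r(s)+O(h^2),\qquad r(s)+r(s)_{21}=2t(s)\Omega,\tag{2}
$$

with $r(s)\in(\mathfrak g\otimes\mathfrak g)[[s]]$ and $t(s)\neq0$. The limit in [2] has this form, with $q=\exp(sh)$. No restriction is placed on the transformation that produces the family. If (2) holds, then $r(s)$ is a formal curve of solutions of the CYBE whose generic point is of $q$-type. Hence $d\wedge e$ is a boundary solution.

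Finally, call $e$ *uniform* if it is conjugate to

$$
e_{\alpha_1}+\dots+e_{\alpha_m},\tag{3}
$$

where the $\alpha_i$ are pairwise orthogonal simple roots of the same length. We shall use Panyushev's theorem [12] that, for nilpotent $e\neq 0$, the following are equivalent: the orbit of $e$ is spherical; $({\rm ad}\,e)^4=0$; $e$ is conjugate to a sum of root vectors of pairwise orthogonal simple roots. So in types $A,D,E$, uniform means spherical.

**Theorem.** *Let $(d,e)$ be a Jordanian pair.*

*(a) If $e$ is uniform and $d$ is semisimple, then $R_h$ is a contraction. It is the $q\to1$ limit of the similarity transform (7) of the R-matrix of a twist of ${\rm U}_q(\mathfrak g)$.*

*(b) $d\wedge e$ is a boundary solution if and only if $(d,e)$ is a limit of Jordanian pairs $(\hat d,\hat e)$ with $\hat e$ uniform.*

*(c) Suppose that $\mathfrak g$ is of type $A$, $D$ or $E$, or that the pair is standard. Then $d\wedge e$ is a boundary solution if and only if $e$ is uniform.*

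*In particular, the $h$-deformation of a standard pair is a contraction if and only if $e$ is uniform.*

We first construct the contraction. Take $e$ in the form (3) and put $H=\sum_i\alpha_i^\vee$. Let $\mathfrak a$ be the normalizer of $\mathbb Ce$ in $\mathfrak g$. It contains

$$\mathfrak h_e=\{x\in\mathfrak h:\ \alpha_1(x)=\dots=\alpha_m(x)\}.$$

The only roots in the span of the $\alpha_i$ are the $\pm\alpha_i$, and these do not vanish on $H\in\mathfrak h_e$. So no root vanishes on $\mathfrak h_e$, and $\mathfrak h_e$ is its own centralizer in $\mathfrak a$. It follows that semisimple elements are dense in $\mathfrak a$, and that each is conjugate into $\mathfrak h_e$ under the stabilizer of $\mathbb Ce$. For (a) we may therefore assume

$$d=\tfrac12H+z,\qquad z\in\mathfrak h,\qquad \alpha_i(z)=0 .$$

Normalize the form by $(\alpha_i,\alpha_i)=2$, and put $q=\exp t$ and $Q=q^2$. As an algebra we identify ${\rm U}_q(\mathfrak g)$ with ${\rm U}(\mathfrak g)[[t]]$, by an isomorphism which is the identity at $t=0$. Our convention in $A={\rm U}_q({\rm sl}(2))$ is

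$$
\Delta X^+=X^+\otimes1+K\otimes X^+,\qquad K=q^{\alpha^\vee},\qquad
\mathcal R=1+t\big(\tfrac12\alpha^\vee\otimes\alpha^\vee+2e_{-\alpha}\otimes e_\alpha\big)+O(t^2).
$$

A twist $J$ replaces $\Delta$ by $J\Delta J^{-1}$ and $R$ by $J_{21}RJ^{-1}$. Since the $\alpha_i$ are orthogonal and simple, their generators define a Hopf map $A^{\otimes m}\to{\rm U}_q(\mathfrak g)$.

We need a twist for which a deformation of $e$ has the same kind of coproduct as $X^+$. Following [13], note that $\mathcal R_{23}^{-1}$ is a twist of $A\otimes A$. Indeed, the inverses of the two sides of the cocycle identity are $\mathcal R_{25}\mathcal R_{45}\mathcal R_{23}$ and $\mathcal R_{25}\mathcal R_{23}\mathcal R_{45}$, which are equal. Moreover, in Sweedler notation,

$$
\mathcal R_{23}^{-1}\,(a_{(1)}\otimes a_{(3)}\otimes a_{(2)}\otimes a_{(4)})\,\mathcal R_{23}=a_{(1)}\otimes a_{(2)}\otimes a_{(3)}\otimes a_{(4)} .
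$$

So $\Delta:A\to A\otimes A$ is a Hopf map into the twisted algebra. Let $\Delta^{(m)}:A\to A^{\otimes m}$ be the iterated coproduct. Define $J_1=1$ and

$$
J_m=({\rm id}\otimes\Delta^{(m-1)})^{\otimes2}(\mathcal R_{23}^{-1})\cdot J_{m-1},
$$

where $J_{m-1}$ acts on the last $m-1$ copies of $A$. Hopf maps carry twists to twists, and successive twists compose. By induction, $J_m$ is a twist of $A^{\otimes m}$ for which $\Delta^{(m)}$ is a Hopf map.

Now twist ${\rm U}_q(\mathfrak g)$ by $J_m$. Then $H$ and $z$ remain primitive, and

$$E=\Delta^{(m)}X^+=\sum_iK_1\cdots K_{i-1}X_i^+$$

has coproduct $E\otimes1+q^H\otimes E$. Twist once more, by the abelian twist $q^{z\otimes H}$ [14]. As in [2], we mark the resulting $q$-deformed objects with a prime. We have

$$
\Delta'E=E\otimes1+Q^{d}\otimes E,\qquad [d,E]=E,\qquad E|_{t=0}=e.\tag{4}
$$

Also $R'=1+tr'+O(t^2)$, where

$$r'\in r_0+2\sum_{i<j}e_{-\alpha_j}\wedge e_{\alpha_i}+\Lambda^2\mathfrak h$$

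and $r_0$ is the Drinfeld–Jimbo solution, with $r_0+(r_0)_{21}=2\Omega$. Thus $r'$ belongs to the Belavin–Drinfeld triple $\alpha_m\mapsto\dots\mapsto\alpha_1$, which is defined on $m-1$ roots. Twists for general triples were constructed in [15].

The change of basis is a $q$-exponential, as in the ${\rm sl}(2)$ computations of [16]. Put

$$
w(x)=\sum_{n\ge0}\frac{x^n}{(Q-1)\cdots(Q^n-1)}=\exp\sum_{n\ge1}\frac{(-1)^{n-1}x^n}{n(Q^n-1)},\qquad W=w(hE).\tag{5}
$$

The two series agree because both have constant term $1$ and satisfy $w(Qx)=(1+x)w(x)$. The $q$-binomial formula gives $w(a+b)=w(a)w(b)$ whenever $ba=Qab$. By (4), therefore, $\Delta'W=(W\otimes1)\,w(hQ^d\otimes E)$, and

$$
F:=(W\otimes W)^{-1}\Delta'W=\exp\sum_{n\ge1}\frac{(-1)^{n-1}h^n}{n}\;\frac{Q^{nd}-1}{Q^n-1}\otimes E^n .\tag{6}
$$

The poles of $W$ have cancelled, and $F$ tends to $F_h$ as $q\to1$. Since $R'$ intertwines $\Delta'$ with its opposite,

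$$
R:=(W\otimes W)^{-1}R'\,(W\otimes W)=F_{21}R'F^{-1}\ \longrightarrow\ R_h\qquad(q\to1).\tag{7}
$$

In the same way, the transformed coproduct $F\Delta'F^{-1}$ tends to the Jordanian one. Setting $t=sh$ gives (2) with $r(s)=sr'-d\wedge e$. This proves (a).

For ${\rm sl}(n)$, uniform means $e^2=0$. In the vector representation $E$ acts as $e$, and we get

$$
W=1+\frac{h}{q^2-1}\,e,\qquad R_h=(1+h\,e\otimes d)(1-h\,d\otimes e).
$$

For $n=2$ this $W$ is the change of basis of [2], after renaming $q$.

The density of semisimple elements in $\mathfrak a$ shows that $d\wedge e$ is a boundary solution for uniform $e$ and *any* $d$. As the boundary is closed, the "if" parts of (b) and (c) follow.

We turn to the converse. Give $\mathfrak g\oplus\mathfrak g$ the form $\langle(x,y),(\tilde x,\tilde y)\rangle=(x,\tilde x)-(y,\tilde y)$, and identify $\mathfrak g$ with its diagonal. We use the description of $r$-matrices by Lagrangian subalgebras [4,17]. The first step trades the limit for an exact intersection.

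**Lemma 1.** *To each $q$-type solution $r$ close to $d\wedge e$ one can attach a Lagrangian subalgebra $\mathfrak l\subset\mathfrak g\oplus\mathfrak g$ and a Jordanian pair $(\hat d,\hat e)$ with $\mathfrak l\cap\mathfrak g=\mathbb C\hat d+\mathbb C\hat e$, so that $(\hat d,\hat e)\to(d,e)$ as $r\to d\wedge e$.*

*Proof.* Let $D_t=\mathfrak g\oplus\varepsilon\mathfrak g$ with $\varepsilon^2=t^2$. It carries the invariant form $\langle x+\varepsilon y,\tilde x+\varepsilon\tilde y\rangle=(x,\tilde y)+(y,\tilde x)$. For $t\ne0$, the map $x+\varepsilon y\mapsto(x+ty,x-ty)$ identifies $D_t$ with $\mathfrak g\oplus\mathfrak g$ and rescales the form.

View a skew tensor $\rho$ as an operator on $\mathfrak g$. Then $L(\rho)=\{\rho y+\varepsilon y\}$ is a Lagrangian subspace. The CYBE for $r=\rho+t\Omega$ reads

$$[\rho x,\rho y]+t^2[x,y]=\rho([\rho x,y]+[x,\rho y]),$$

and says that $L(\rho)$ is a subalgebra of $D_t$.

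Put $\mathfrak f=\mathbb Cd+\mathbb Ce$. Choose a vector space complement $\mathfrak m$ to $\mathfrak f$, and let $d^*,e^*\in\mathfrak m^\perp$ be dual to $d,e$. Consider

$$L(\rho,t,\tau)=\exp\big(\tau\,{\rm ad}(\varepsilon e^*)\big)L(\rho)\subset D_t .$$

The exponential is an isometric automorphism of $D_t$. For $\rho_0=d\wedge e$ we have $\rho_0y=(e,y)d-(d,y)e$. Using $(e^*,[d,e])=1$, we find that $L(\rho_0,0,\tau)$ is spanned by

$$\varepsilon\mathfrak f^\perp,\qquad d+(1+\tau)\varepsilon e^*,\qquad e-(1+\tau)\varepsilon d^* .$$

So for $(\rho,t,\tau)$ near $(\rho_0,0,-1)$, the space $L(\rho,t,\tau)$ is the graph of a map $\mathfrak f+\varepsilon\mathfrak f^\perp\to\mathfrak m+\varepsilon\mathfrak m^\perp$, holomorphic in the parameters. By isotropy, its vectors over $d$ and $e$ have the form

$$d+u+\varphi\,\varepsilon e^*,\qquad e+v-\varphi\,\varepsilon d^*\qquad(u,v\in\mathfrak m),$$

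with a *single* scalar $\varphi$. Since $\varphi(\rho_0,0,\tau)=1+\tau$, the implicit function theorem gives $\tau(\rho,t)$ near $-1$ with $\varphi=0$. Let $\mathfrak l$ be the corresponding graph.

An element of $\mathfrak l\cap\mathfrak g$ has no component in $\varepsilon\mathfrak f^\perp$. Hence $\mathfrak l\cap\mathfrak g$ is spanned by $d+u$ and $e+v$, where $u,v\to0$. If $r$ is of $q$-type, this is a subalgebra, so

$$\hat e:=[d+u,e+v]=c_1(d+u)+c_2(e+v)$$

with $c_1\to0$ and $c_2\to1$. Take $\hat d=(d+u)/c_2$. ∎

The second step analyses such intersections. We use Karolinsky's classification [18], recalled in [19, §2.3]. For every Lagrangian subalgebra $\mathfrak l$ there are parabolic subalgebras $\mathfrak p,\tilde{\mathfrak p}$ with nilradicals $\mathfrak n,\tilde{\mathfrak n}$, and an isometric isomorphism $\theta:[\mathfrak p,\mathfrak p]/\mathfrak n\to[\tilde{\mathfrak p},\tilde{\mathfrak p}]/\tilde{\mathfrak n}$, such that

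$$
[\mathfrak l,\mathfrak l]\subset\mathfrak l^\circ\subset\mathfrak l,\qquad
\mathfrak l^\circ:=\{(x,y)\in[\mathfrak p,\mathfrak p]\oplus[\tilde{\mathfrak p},\tilde{\mathfrak p}]:\ \theta(x+\mathfrak n)=y+\tilde{\mathfrak n}\}.
$$

The iteration of parabolics below is of the kind used in [19], where it is adapted from work of Yakimov. We combine it with Kronecker's polynomial kernel of a pencil of linear maps.

**Lemma 2.** *Suppose that $\mathfrak l\cap\mathfrak g=\mathbb Cd+\mathbb Ce$ for a Jordanian pair $(d,e)$. Then, for some Cartan subalgebra, $e=v_0+\dots+v_k$, where the $v_i$ are root vectors of linearly independent roots $\beta_0,\dots,\beta_k$ of equal length. Moreover,*

$$
\text{no root has the form } c_a\beta_a+\dots+c_b\beta_b \text{ with } a<b,\ c_a>0,\ c_b>0,\tag{$*$}
$$

*and $k$ is at most the semisimple rank of $\mathfrak p$.*

*Proof.* Put $N_0=\tilde N_0=0$ and

$$
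N_{j+1}=\{x:(x,y)\in\mathfrak l^\circ\text{ for some }y\in N_j\},\qquad
\tilde N_{j+1}=\{y:(x,y)\in\mathfrak l^\circ\text{ for some }x\in\tilde N_j\}.
$$

Both sequences increase, and $N_1=\mathfrak n$, $\tilde N_1=\tilde{\mathfrak n}$. Denote their limits by $N_\infty$ and $\tilde N_\infty$.

We claim that each $N_j$ is the nilradical of a parabolic subalgebra $P_j=N_j^\perp$. Assume this for $j$, and choose a Cartan subalgebra in $P_j\cap\tilde{\mathfrak p}$. The root decomposition shows that $N_j\cap\tilde{\mathfrak p}$ projects onto the nilradical of a parabolic of $[\tilde{\mathfrak p},\tilde{\mathfrak p}]/\tilde{\mathfrak n}$. Applying $\theta^{-1}$ and taking the preimage in $[\mathfrak p,\mathfrak p]$ gives $N_{j+1}$. This is again the nilradical of a parabolic of $\mathfrak g$. The same holds for $\tilde N_j$ and $\tilde P_j=\tilde N_j^\perp$.

Let $M$ be the $\mathbb C[\lambda]$-module of polynomials $x(\lambda)=\sum x_i\lambda^i\in\mathfrak g[\lambda]$ such that

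$$(x(\lambda),\lambda x(\lambda))\in\mathfrak l^\circ\quad\text{for all }\lambda .$$

Equivalently, $(x_i,x_{i-1})\in\mathfrak l^\circ$ for all $i$. Comparing with the definition of the two sequences, we get for $0\le i\le p$

$$
N_{i+1}\cap\tilde N_{p-i+1}=\{x_i:\ x\in M,\ \deg x\le p\}.\tag{8}
$$

We now compute $M$. Since $(d,d)\in\mathfrak l$, the operator ${\rm ad}\,d$ acts on $\mathfrak l$, $\mathfrak l^\circ$ and $M$. A subscript $\mu$ will denote its generalized eigenspace. Put $\mathfrak f=\mathfrak l\cap\mathfrak g$. If an element of $M_\mu$ vanishes at $\lambda=1$, its quotient by $\lambda-1$ still lies in $M_\mu$. Hence evaluation at $1$ embeds $M_\mu/(\lambda-1)M_\mu$ in $\mathfrak f_\mu$. The free module $M_\mu$ therefore vanishes for $\mu\ne0,1$, and has rank at most one for $\mu=0,1$.

If $M_0\neq0$, then $d=x(1)$ for some $x\in M$. By (8), $d\in N_\infty$. This is impossible because ${\rm ad}\,d$ is not nilpotent. So $M_0=0$.

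To see that $M_1\neq0$, consider the map $(x,y)\mapsto y-x$ on $\mathfrak l$. Its kernel is $\mathfrak f$. Its image lies in $\mathfrak f^\perp$ by isotropy, and equals $\mathfrak f^\perp$ by dimension. As $\mathfrak f_{-1}=0$, the image contains $\mathfrak g_1$. Thus $\dim\mathfrak l_1=\dim\mathfrak g_1+1$. Also $\mathfrak l_1\subset[\mathfrak l,\mathfrak l]\subset\mathfrak l^\circ$. The map $(x,y)\mapsto y-\lambda x$ from $\mathfrak l_1[\lambda]$ to $\mathfrak g_1[\lambda]$ has a nonzero kernel, and this kernel is $M_1$.

Consequently

$$M=\mathbb C[\lambda]\,v(\lambda),\qquad v(\lambda)=v_0+v_1\lambda+\dots+v_k\lambda^k,\qquad v(1)=e,$$

with $k=\deg v$. No $v_i$ vanishes. Otherwise division by $\lambda$, or truncation before $v_i$, would give a nonzero element of $M$ of smaller degree. Now (8) gives

$$
N_\infty\cap\tilde N_\infty=\sum_i\mathbb Cv_i,\qquad N_{i+1}\cap\tilde N_{k-i+1}=\mathbb Cv_i,\qquad N_i\cap\tilde N_{k-i+1}=N_{i+1}\cap\tilde N_{k-i}=0 .\tag{9}
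$$

Choose a Cartan subalgebra in $P_\infty\cap\tilde P_\infty$. It lies in every $P_j$ and $\tilde P_j$, so it preserves all the spaces in (9). Hence each $v_i$ is a root vector, of a root $\beta_i$.

Let $\phi_j$ be a real linear functional on the span of the roots which is positive on the roots of $N_j$, zero on those of the Levi factor of $P_j$, and negative on the rest. Define $\tilde\phi_j$ likewise. Every $v_i$ lies in $N_\infty\subset P_j$ and in $\tilde N_\infty\subset\tilde P_j$. By (9),

$$
\phi_j(\beta_i)\begin{cases}>0,&j>i,\\=0,&j\le i,\end{cases}\qquad\qquad
\tilde\phi_j(\beta_i)\begin{cases}>0,&j>k-i,\\=0,&j\le k-i.\end{cases}
$$

This triangularity makes the $\beta_i$ linearly independent. A root of the form excluded in $(*)$ would be positive under both $\phi_{a+1}$ and $\tilde\phi_{k-b+1}$. Its root space would then lie in $N_\infty\cap\tilde N_\infty$, contrary to (9).

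Finally, let $1\le i\le k$. We have $(v_i,v_{i-1})\in\mathfrak l^\circ$, $v_i\notin\mathfrak n$ and $v_{i-1}\notin\tilde{\mathfrak n}$. So $\beta_i$ is a root of $\mathfrak p/\mathfrak n$, which gives the bound on $k$. The map $\theta$ sends the class of $v_i$ to that of $v_{i-1}$. Neutral elements of ${\rm sl}(2)$-triples with the same nilpotent element are conjugate, so $\theta(\beta_i^\vee)$ is conjugate to $\beta_{i-1}^\vee$. Since $\theta$ is an isometry, $\beta_i$ and $\beta_{i-1}$ have equal length. ∎

The third step concerns only root systems. Its simply laced case is close to the relation between commutative Weyl group elements and spherical orbits, found by Fan and Stembridge and extended by Gandini [20].

**Lemma 3.** *The element $e$ of Lemma 2 is uniform.*

*Proof.* A root vector is uniform, so assume $k\ge1$. By $(*)$, no sum $\beta_i+\beta_j$ is a positive multiple of a root when $i\ne j$. In particular $(\beta_i,\beta_j)\ge0$, and any two of the roots meet at $60^\circ$ or $90^\circ$.

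*Types $A,D,E$.* Let the roots have square length $2$. If $({\rm ad}\,e)^4\ne0$, some sum $\sigma$ of four of the $\beta_i$, with repetitions allowed, equals $\gamma-\delta$ for weights $\gamma,\delta$ of $\mathfrak g$. We have $(\sigma,\sigma)\ge8$, with equality only if the four roots are pairwise orthogonal. We also have $(\gamma-\delta,\gamma-\delta)\le8$, with equality only if $\gamma$ is a root and $\delta=-\gamma$. So the root $\gamma$ is half the sum of four distinct $\beta_i$, contrary to $(*)$. Hence $({\rm ad}\,e)^4=0$, and Panyushev's theorem applies.

*Type $G_2$; short roots in $B_n$; long roots in $C_n$.* Here the sum of any two distinct roots of the given length, at a non-obtuse angle, is a positive multiple of a root. These cases cannot occur with $k\ge1$.

*Type $F_4$.* The sum of two orthogonal roots of equal length is a positive multiple of a root. So all the angles are $60^\circ$. If $k\ge2$, then $\beta_2-\beta_1$ is a root orthogonal to $\beta_0$ and of the same length. Thus $\beta_0-\beta_1+\beta_2$ is a positive multiple of a root, contrary to $(*)$. If $k=1$, the two roots span a subsystem $A_2$. In the corresponding ${\rm sl}(3)$ the matrix $v_0+v_1$ has rank one, so it is conjugate to $v_0$.

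*Long roots in $B_n$.* Work in the vector representation. If $v_iv_j\ne0$, then $\beta_i+\beta_j$ is a difference of two weights $\pm\epsilon_a$. It is therefore zero, a root, or twice a short root, and all of these are excluded. So $e^2=0$, and $e$ has Jordan type $(2^{2m},1^{2n+1-4m})$. This is the orbit of the sum of $m$ orthogonal long simple root vectors.

*Short roots in $C_n$.* No $\epsilon_a$ occurs with opposite signs in two of the $\beta_i$, since their sum would be zero or a root. After sign changes, each $\beta_i$ equals some $\epsilon_a+\epsilon_b$. We regard it as an edge of a graph on $\{1,\dots,n\}$.

An even cycle would contradict linear independence. In an odd cycle, the alternating sum of the edges, begun at any vertex $a$, is the root $2\epsilon_a$. Any two edges of an odd cycle are an even number of steps apart in one of the two directions. We can therefore give the sign $+$ to the edges of least and greatest index, contrary to $(*)$.

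So the graph is a forest, and in particular bipartite. We have $e=\left(\begin{smallmatrix}0&S\\0&0\end{smallmatrix}\right)$, where $S$ is a symmetric matrix supported on this graph. Hence $S$ has even rank $2m$, and $e$ has Jordan type $(2^{2m},1^{2n-4m})$. This is the orbit of the sum of $m$ orthogonal short simple root vectors. ∎

The three lemmas prove the "only if" part of (b). In types $A,D,E$ the condition $({\rm ad}\,e)^4=0$ is closed, which gives (c).

It remains to prove (c) for a standard pair. Let $\mathfrak g_j$, $j\in\frac12\mathbb Z$, be the eigenspaces of ${\rm ad}\,d$. For a nearby pair $(\hat d,\hat e)$, collect the generalized eigenspaces of ${\rm ad}\,\hat d$ with eigenvalues near $j$. They form a space of dimension $\dim\mathfrak g_j$, which ${\rm ad}\,\hat e$ maps into the space attached to $j+1$. By ${\rm sl}(2)$ theory,

$$
\dim G\hat e\le\sum_j\min(\dim\mathfrak g_j,\dim\mathfrak g_{j+1})=\dim Ge .
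$$

There are finitely many nilpotent orbits. So (b) places $e$ in the closure of a uniform orbit of dimension at most $\dim Ge$, and that orbit must be $Ge$. This completes the proof of the theorem.

From (3), the nilpotent orbits whose standard $h$-deformation is a contraction are the following, given by Jordan type or Bala–Carter label.

| $\mathfrak g$ | orbits |
|---|---|
| $A_n$ | $(2^m,1^l)$ |
| $B_n$ | $(2^{2m},1^l)$ and $(3,1^{2n-2})$ |
| $C_n$ | $(2^{2m},1^l)$ and $(2,1^{2n-2})$ |
| $D_n$ | $(2^{2m},1^l)$ and $(3,2^{2m},1^l)$, with $m=0$ allowed in the latter |
| $E_6$ | $A_1,\ 2A_1,\ 3A_1$ |
| $E_7$ | $A_1,\ 2A_1,\ (3A_1)',\ (3A_1)'',\ 4A_1$ |
| $E_8$ | $A_1,\ 2A_1,\ 3A_1,\ 4A_1$ |
| $F_4,\ G_2$ | $A_1,\ \tilde A_1$ |

The principal orbit occurs only for ${\rm sl}(2)$. So every other simple Lie algebra has an explicit non-boundary solution of the smallest possible rank. In the notation of [11], the ${\rm sl}(3)$ solution carried by $\mathfrak b^{(0)}$ is not a boundary solution, while the one carried by $\mathfrak b^{(1)}$ is.

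The proof also shows which $q$-deformations are needed. The algebra $\mathfrak l$ of Lemma 1 is $G\times G$-conjugate to the one defined by $r$. The semisimple rank of $\mathfrak p$ is therefore the number $\ell$ of roots on which the Belavin–Drinfeld triple of $r$ is defined. By Lemma 2, $\hat e$ is a sum of at most $\ell+1$ root vectors. Thus the usual multiparameter $q$-deformations, for which $\ell=0$, reach only limits of root vectors. In ${\rm sl}(n)$, a square-zero matrix of rank $m$ requires $\ell\ge m-1$, and the contraction (7) attains this bound.

Finally, a skew solution of rank two has the form $a\wedge b$, where $a$ and $b$ span a subalgebra. If this subalgebra is nonabelian, the solution is Jordanian and part (b) applies. If it is abelian, Richardson's theorem [21] makes $(a,b)$ a limit of pairs lying in Cartan subalgebras. For $a,b\in\mathfrak h$, the tensor $a\wedge b$ is the limit of the $q$-type solutions $a\wedge b+tr_0$. So every abelian solution of rank two is a boundary solution, and the problem of [8] is solved in rank two. Solutions of higher rank are not classified here.
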